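\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\wrt}{\,\mathrm d}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Functional calculus via accretivity]{Functional calculus for symmetric contraction semigroups via accretivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carbonaro--Dragi\v cevi\'c multiplier theorem in the optimal sector of angle $\arcsin|1-2/p|$. The Bellman function is replaced by a vector-valued resolvent estimate, which follows from accretivity by one integration.
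\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a nonnegative self-adjoint operator on $L^2(\Omega,\nu)$, where $\nu$ is $\sigma$-finite, and write $T_t=e^{-t\cA}$. One says that $\cA$ generates a \emph{symmetric contraction semigroup} if
\[
\|T_tf\|_r\leq\|f\|_r,\qquad t>0,\quad 1\leq r\leq\infty,\quad f\in L^2\cap L^r.
\]
No positivity is assumed. A universal multiplier theorem gives conditions on a function $m$ under which $m(\cA)$ is bounded on $L^p$ for all such $\cA$.

For $0<\phi<\pi$ let $\bS_\phi=\{z\neq0:|\arg z|<\phi\}$. Choose a smooth $\psi:\R\to[0,1]$ with support in $(1/4,4)$ and equal to $1$ on $[1/2,2]$. The class $H^\infty(\bS_\phi;J)$ consists of the bounded holomorphic functions $m$ on $\bS_\phi$ whose nontangential boundary values satisfy
\[
\|m\|_{\phi;J}=\sum_{\pm}\,\sup_{R>0}\|\psi\,m(e^{\pm i\phi}R\,\cdot)\|_{H^J(\R)}<\infty ,
\]
where $H^J(\R)$ is the $L^2$-Sobolev space. The value $m(0)$ is prescribed separately. For $1<p<\infty$ put
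\[
\phi_p^*=\arcsin|1-2/p|,\qquad q=p/(p-1),\qquad p^*=\max\{p,q\}.
\]

After the work of Stein \cite{Stein}, Cowling \cite{Cowling}, and Kunstmann and \v Strkalj \cite{KS}, the best angle in the universal theorem was found by Carbonaro and Dragi\v cevi\'c. They proved \cite[Theorem 1]{CD} that, for $J>3/2$,
\begin{equation}\label{eq:CD}
\|m(\cA)\|_{p}\leq C(J)\,(p^*-1)^{9/4}\log p^*\,\big(\|m\|_{\phi_p^*;J}+|m(0)|\big).
\end{equation}
The Ornstein--Uhlenbeck operator shows that no smaller angle is possible \cite{GMMST,HMM}. The proof in \cite{CD} establishes a rotated convexity property of the Nazarov--Treil Bellman function and transfers it to general semigroups through the linear modulus and the Gelfand transform. This gives a bilinear embedding with complex time, then bounds for imaginary powers, and finally \eqref{eq:CD} by a theorem of Meda \cite{Meda}.

Haase \cite{Haase} later clarified the transfer step. Haase and Pannasch \cite{HP} lowered the order to $J>1$, taking the bound of \cite{CD} for imaginary powers as their input. Two other routes to the angle $\phi_p^*$ should be mentioned. Harris \cite{Harris} treats the Ornstein--Uhlenbeck operator by deriving $R$-sectoriality from its explicit kernel. He \cite{He} treats general generators, on $L^p(\ell^r)$ and with $J>3$, by means of an obstacle decomposition, contact estimates and Mellin reconstruction.

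\subsection*{Main result}
The purpose of this note is to prove the following form of \eqref{eq:CD} by a direct argument.

\begin{theorem}[Multiplier theorem]\label{t:main}
Let $\cA$ generate a symmetric contraction semigroup on a $\sigma$-finite measure space, and let $1<p<\infty$ and $J>1$. If $m\in H^\infty(\bS_{\phi_p^*};J)$, then $m(\cA)$ extends to a bounded operator on $L^p$, and
\[
\|m(\cA)\|_{p}\leq C(J)\,(p^*)^2\,\big(\|m\|_{\phi_p^*;J}+|m(0)|\big),
\]
with $C(J)$ independent of $p$, $m$ and $\cA$.
\end{theorem}

Since $(p^*)^2\leq 6(p^*-1)^{9/4}\log p^*$, this contains \eqref{eq:CD}. When $p=2$ the sector reduces to a half-line, and the statement follows from the spectral theorem and the Sobolev embedding.

The only theorem on semigroups that we quote is the Dunford--Schwartz maximal ergodic theorem. In particular, we use no result of \cite{CD}, no earlier multiplier theorem and no dilation.

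\subsection*{Outline of the proof}
By approximation, $\cA$ may be taken to be a positive definite matrix. Let $p>2$. For Hilbert-valued $U$, the number $\int|U|^{p-2}\sk{\cA U}{U}\wrt\nu$ lies in $\overline\bS_{\phi_p^*}$. The main observation is that this \emph{accretivity} can be applied to a fixed $U$ while the Hilbert norm varies. With exponentially weighted norms it yields at once an $L^2$-valued bound for the resolvent outside the sector (Theorem~\ref{t:res}). With truncated norms it yields the Littlewood--Paley inequality on $L^p$ (Theorem~\ref{t:LP}). Cauchy's formula expresses the multiplier through resolvents, and the Cauchy--Schwarz inequality finishes the proof:
\[
\left.
\begin{array}{r}
\text{accretivity}\ \Rightarrow\ \text{resolvent estimate}\\
\text{accretivity, maximal theorem}\ \Rightarrow\ \text{square functions}\\
\text{Cauchy's formula}
\end{array}\right\}\Rightarrow\ \text{Theorem~\ref{t:main}}.
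\]

Several ingredients are known. The principle that square functions and $R$-bounded resolvents determine the angle of the calculus is due to Kalton and Weis \cite{KW}; see \cite{Meda,KrW,HP} for related H\"ormander-type results. The accretivity inequality goes back to Bakry \cite{Bakry}, Liskevich and Perelmuter \cite{LP}, and Kriegler \cite{Kriegler}. Our proof of it follows the matrix argument of Haase, Kunstmann and Vogt \cite{HKV}. The square function estimate on $L^q$ is Stein's argument \cite{Stein}, and the orders of growth in Theorem~\ref{t:LP} are familiar from the sub-Markovian theory \cite{Xu,LLL}.

We have not found in the literature the proof of Theorem~\ref{t:res}, nor that of the first half of Theorem~\ref{t:LP}. Their last step, the integration of $X^{p/2-1}X'$, is a classical device for martingale inequalities \cite{Garsia}. Accretivity is used in a different way by Egert, Giesselmann and Hoffmann \cite{EGH} to prove maximal regularity for real semigroups.

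\subsection*{Organization of the paper}
Section~\ref{s:prep} contains the reduction to matrices, the maximal inequality and the integral formula for the multiplier. In Section~\ref{s:main} we state the two quadratic estimates and deduce Theorem~\ref{t:main}. Accretivity is proved in Section~\ref{s:acc}, and the quadratic estimates in Sections~\ref{s:res} and~\ref{s:LP}.

\section{Preparation}\label{s:prep}

The symbol $\lesssim$ hides an absolute constant, and $\lesssim_J$ a constant depending only on $J$ and the fixed cutoff $\psi$. Inner products are linear in the first variable. The adjoint of $m(\cA)$ is the multiplier associated with $\overline{m(\bar z)}$, and $\phi_p^*=\phi_q^*$. By duality we may therefore assume throughout that
\[
p>2,\qquad \phi=\phi_p^*,\qquad\text{so that}\qquad \sin\phi=1-2/p .
\]

\subsection*{Finite generators}
Call a generator of a symmetric contraction semigroup \emph{finite} if it is invertible and the underlying space consists of finitely many points of positive mass.

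\begin{lemma}\label{l:finite}
Let $m$ be bounded on $[0,\infty)$ and continuous on $(0,\infty)$. If $\|m(\cA)\|_p\leq M$ for all finite generators, then $\|m(\cA)\|_p\leq2M+|m(0)|$ for all generators of symmetric contraction semigroups.
\end{lemma}

\begin{proof}
Let $f\in L^2\cap L^p$. We use repeatedly that a bound on the $L^p$ norm passes to $L^2$ limits, by Fatou's lemma.

Let $E$ be the orthogonal projection onto the span of the indicators of finitely many disjoint sets of finite positive measure. It is an averaging operator, hence a contraction on every $L^r$. Ordered by inclusion of their ranges, these projections form a net that tends strongly to $I$ on $L^2$. For $\varepsilon>0$ put
\[
\cA_{\varepsilon,E}=\varepsilon I+\varepsilon^{-1}(I-ET_\varepsilon E).
\]
This operator is self-adjoint, commutes with $E$, and has spectrum in $[\varepsilon,\varepsilon+\varepsilon^{-1}]$. The exponential series shows that its restriction to the range of $E$ is a finite generator. Hence $\|m(\cA_{\varepsilon,E})Ef\|_p\leq M\|f\|_p$.

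As $E\to I$, the operators $\cA_{\varepsilon,E}$ tend strongly to $a_\varepsilon(\cA)$, where $a_\varepsilon(z)=\varepsilon+(1-e^{-\varepsilon z})/\varepsilon$. Approximating $m$ uniformly by polynomials on $[\varepsilon,\varepsilon+\varepsilon^{-1}]$, we get $\|m(a_\varepsilon(\cA))f\|_p\leq M\|f\|_p$.

Let $\cP_0$ be the orthogonal projection onto the kernel of $\cA$. If $\cP_0f=0$, then $m(a_\varepsilon(\cA))f\to m(\cA)f$ in $L^2$ as $\varepsilon\to0$, by the spectral theorem, so $\|m(\cA)f\|_p\leq M\|f\|_p$. In general $\cP_0f=\lim_{t\to\infty}T_tf$ in $L^2$, so $\|\cP_0f\|_p\leq\|f\|_p$, and we write $m(\cA)f=m(0)\cP_0f+m(\cA)(f-\cP_0f)$.
\end{proof}

From now on $\cA$ is a finite generator. If $H$ is a complex Hilbert space, the matrix $\cA$ also acts on functions $U:\Omega\to H$. We write $|U|$ for the pointwise norm and $\|U\|_p$ for the norm in $L^p(\Omega;H)$.

\subsection*{The maximal function}
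Let $M_s=s^{-1}\int_0^sT_r\wrt r$. The maximal ergodic theorem \cite[Theorem VIII.7.7]{DS} states that every strongly continuous semigroup on $L^1$ which is contractive for the $L^1$ and $L^\infty$ norms satisfies
\[
\Big\|\sup_{s>0}|M_sg|\Big\|_q\leq2\Big(\frac q{q-1}\Big)^{1/q}\|g\|_q\leq 2p\,\|g\|_q .
\]
Let $P_t=e^{-t\sqrt\cA}$ and $\kappa(s)=(4\pi)^{-1/2}s^{-3/2}e^{-1/(4s)}$. The subordination formula and an integration by parts give
\[
P_t=\int_0^\infty\kappa(s)\,T_{t^2s}\wrt s=-\int_0^\infty s\kappa'(s)\,M_{t^2s}\wrt s .
\]
Since $s\kappa'(s)$ is integrable, the function $g^*=\sup_{t>0}|P_tg|$ satisfies
\begin{equation}\label{eq:max}
\|g^*\|_q\lesssim p\,\|g\|_q .
\end{equation}

\subsection*{Cauchy's formula}
On the set $\Lambda=\{\lambda\neq0:\phi<|\arg\lambda|<\pi\}$ define
\[
\delta(\lambda)=|\lambda|\sin(|\arg\lambda|-\phi)>0 .
\]
If $\sigma=e^{\pm i(\pi/2-\phi)}$, with the sign of $\Im\lambda$, then
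\begin{equation}\label{eq:sigma}
\Re(\sigma\lambda)=-\delta(\lambda)\qquad\text{and}\qquad\Re(\sigma z)\geq0\quad\text{for }z\in\overline\bS_\phi .
\end{equation}
In particular $|\lambda-z|\geq\delta(\lambda)$ for $z>0$. For $n\geq0$ let $\theta_n=\phi+2^{-n}$, and let $\Gamma\subset\Lambda$ be the union of all the rays $\arg\lambda=\pm\theta_n$. Finally, set
\[
\chi(z)=e^{-(\log z)^2},\qquad m_t(z)=m(z)\chi(t^2z)^2 .
\]

\begin{lemma}\label{l:cauchy}
Let $J>1$ and $m\in H^\infty(\bS_\phi;J)$. There is a measurable function $b$ on $(0,\infty)\times\Gamma$ such that, for all $t,z>0$,
\[
m_t(z)=\int_\Gamma\frac{\delta(\lambda)}{\lambda-z}\,b(t,\lambda)\,|\mathrm d\lambda|
\qquad\text{and}\qquad
\int_\Gamma|b(t,\lambda)|\,|\mathrm d\lambda|\lesssim_J\|m\|_{\phi;J}.
\]
\end{lemma}

\begin{proof}
First let $t=1$, and put $\Theta(w)=m(e^w)e^{-w^2}$ for $|\Im w|\leq\phi$. Take a smooth partition of unity $\sum_{k\in\Z}\rho(x-k)=1$ with $\rho$ supported in $(-\log2,\log2)$. Then
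\[
\rho(x)\,\Theta(x+k\pm i\phi)=\big[\psi(e^x)\,m(e^{\pm i\phi}e^ke^x)\big]\cdot\big[\rho(x)\,e^{-(x+k\pm i\phi)^2}\big].
\]
The first factor has $H^J$ norm $\lesssim_J\|m\|_{\phi;J}$, since $x\mapsto e^x$ is a smooth change of variable on a fixed compact interval. The second factor and its derivatives of order at most $J+1$ are $\lesssim_Je^{-k^2/2}$. Summing over $k$ gives $\|\Theta(\cdot\pm i\phi)\|_{H^J}\lesssim_J\|m\|_{\phi;J}$.

Let $a$ be the Fourier transform of $\Theta|_\R$, normalized so that $\Theta(x)=\int a(\xi)e^{ix\xi}\wrt\xi$. The transform of $\Theta(\cdot+i\theta)$ is $a(\xi)e^{-\theta\xi}$. For $|\theta|<\phi$ this is Cauchy's theorem, and for $\theta=\pm\phi$ it follows by dominated convergence. Therefore
\begin{equation}\label{eq:PW}
\int_\R|a(\xi)|^2e^{2\phi|\xi|}(1+|\xi|)^{2J}\wrt\xi\lesssim_J\|m\|^2_{\phi;J}.
\end{equation}

Let $I_0=[-1,1]$ and $I_n=\{2^{n-1}<|\xi|\leq2^n\}$ for $n\geq1$, and define
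\[
\Theta_n(w)=\int_{I_n}a(\xi)e^{iw\xi}\wrt\xi,\qquad h_n(\lambda)=\Theta_n(\log\lambda)\,\chi(\lambda).
\]
Each $\Theta_n$ is entire and bounded on horizontal strips, and $\sum_nh_n=m\chi^2$ on $(0,\infty)$ because $a\in L^1$. By Cauchy's formula,
\[
h_n(z)=\frac1{2\pi i}\int_{\partial\bS_{\theta_n}}\frac{\delta(\lambda)}{\lambda-z}\cdot\frac{h_n(\lambda)}{\delta(\lambda)}\wrt\lambda,\qquad z>0 .
\]
Accordingly, define $b(1,\lambda)|\mathrm d\lambda|=h_n(\lambda)\wrt\lambda/(2\pi i\,\delta(\lambda))$ on $\partial\bS_{\theta_n}$. On that contour $\delta(\lambda)\geq2^{-n-1}|\lambda|$, while on $I_n$ we have $\theta_n|\xi|\leq\phi|\xi|+1$. The Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{eq:PW} give
\begin{align*}
\int_{\partial\bS_{\theta_n}}|b(1,\lambda)|\,|\mathrm d\lambda|
&\lesssim2^n\sum_\pm\int_\R|\Theta_n(x\pm i\theta_n)|\,e^{-x^2}\wrt x\\
&\lesssim2^n\big\|a(\xi)e^{\phi|\xi|}\big\|_{L^2(I_n)}\lesssim_J2^{n(1-J)}\|m\|_{\phi;J}.
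\end{align*}
Summing over $n$ settles the case $t=1$.

For general $t$, apply this to $m(t^{-2}\,\cdot)$, which has the same norm as $m$, and replace $(\lambda,z)$ by $(t^2\lambda,t^2z)$. This changes neither $\Gamma$ nor $\delta(\lambda)/(\lambda-z)$. The resulting $b$ is continuous in $(t,\lambda)$ on each ray, by dominated convergence.
\end{proof}

\section{Quadratic estimates and proof of the multiplier theorem}\label{s:main}

Recall that $p>2$ and that $\cA$ is a finite generator. The first estimate is responsible for the angle.

\begin{theorem}[Resolvent estimate]\label{t:res}
Let $(\Sigma,\mu)$ be a $\sigma$-finite measure space and $\lambda:\Sigma\to\Lambda$ a measurable map. Given $F:\Omega\to L^2(\Sigma,\mu)$, define
\[
U(\cdot,\tau)=\delta(\lambda(\tau))\,(\lambda(\tau)-\cA)^{-1}F(\cdot,\tau),\qquad\tau\in\Sigma .
\]
Then $\|U\|_p\leq\sqrt p\,\|F\|_p$.
\end{theorem}

The second involves only real times. Put
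\[
Q_t=t\sqrt\cA\,P_t=-t\,\partial_tP_t,\qquad Gf=\Big(\int_0^\infty|Q_tf|^2\,\frac{\mathrm dt}t\Big)^{1/2}.
\]

\begin{theorem}[Square functions]\label{t:LP}
For all $f,g:\Omega\to\C$,
\[
\|Gf\|_p\leq\sqrt{2p}\,\|f\|_p\qquad\text{and}\qquad\|Gg\|_q\lesssim p\,\|g\|_q .
\]
\end{theorem}

We postpone both proofs and derive the main result.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:finite} it is enough to consider finite generators. With the absolute constant $c$ defined by $c^{-1}=\int_0^\infty te^{-2t}\chi(t^2)^2\wrt t$, the spectral theorem gives
\[
\sk{m(\cA)f}g=c\int_0^\infty\sk{m_t(\cA)Q_tf}{Q_tg}\,\frac{\mathrm dt}t .
\]
Take $b$ from Lemma~\ref{l:cauchy} and let $K=\sup_t\int_\Gamma|b(t,\lambda)|\,|\mathrm d\lambda|$, so that $K\lesssim_J\|m\|_{\phi;J}$. On $\Sigma=(0,\infty)\times\Gamma$ consider
\[
\mathrm d\mu=|b(t,\lambda)|\,|\mathrm d\lambda|\,\frac{\mathrm dt}t,\qquad U(\cdot,t,\lambda)=\delta(\lambda)(\lambda-\cA)^{-1}Q_tf .
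\]
At each point of $\Omega$, the norms of $Q_tf$ and $Q_tg$ in $L^2(\Sigma,\mu)$ are at most $K^{1/2}Gf$ and $K^{1/2}Gg$. Insert the formula for $m_t$, and apply the Cauchy--Schwarz inequality on $\Sigma$, H\"older's inequality on $\Omega$, and Theorem~\ref{t:res}:
\begin{align*}
|\sk{m(\cA)f}g|&\leq c\int_\Omega\int_\Sigma|U|\,|Q_tg|\wrt\mu\wrt\nu\\
&\leq cK^{1/2}\|U\|_p\|Gg\|_q\leq cK\sqrt p\,\|Gf\|_p\|Gg\|_q .
\end{align*}
By Theorem~\ref{t:LP}, the right-hand side is $\lesssim_Jp^2\|m\|_{\phi;J}\|f\|_p\|g\|_q$.
\end{proof}

\section{Accretivity}\label{s:acc}

\begin{proposition}\label{p:acc}
For every complex Hilbert space $H$ and every $U:\Omega\to H$,
\[
\int_\Omega|U|^{p-2}\sk{\cA U}U_H\wrt\nu\in\overline\bS_\phi .
\]
\end{proposition}

\begin{proof}
Let $j(\xi)=|\xi|^{p-2}\xi$ for $\xi\in H$. We first show that
\begin{equation}\label{eq:two}
\sk{\xi-\eta}{j(\xi)-j(\eta)}\in\overline\bS_\phi,\qquad\xi,\eta\in H .
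\end{equation}
Put $h=\xi-\eta$ and $\zeta=\eta+sh$. Where $\zeta\neq0$, let $\gamma=\sk h{\zeta/|\zeta|}$. Then
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\sk h{j(\zeta)}&=|\zeta|^{p-2}\big(|h|^2+(p-2)\gamma\Re\gamma\big)\\
&=|\zeta|^{p-2}\Big(|h|^2+\frac{p-2}2|\gamma|^2+\frac{p-2}2\gamma^2\Big).
\end{align*}
As $|\gamma|\leq|h|$, the last bracket has the form $R+w$ with $R\geq0$ and $|w|\leq(1-2/p)R=R\sin\phi$. It thus lies in the closed convex cone $\overline\bS_\phi$. Where $\zeta=0$ the derivative vanishes. Integration over $0\leq s\leq1$ gives \eqref{eq:two}.

The matrix $a_{xy}=\sk{\cA\one_y}{\one_x}$, $x,y\in\Omega$, is Hermitian. Contractivity on $L^\infty$ means that $\sum_y|T_t\one_y(x)|\leq1$, and expanding to first order at $t=0$ we find
\[
v_x:=a_{xx}-\sum_{y\neq x}|a_{xy}|\geq0 .
\]
For $x\neq y$ write $a_{xy}=-|a_{xy}|\,\omega_{xy}$, where $|\omega_{xy}|=1$ and $\omega_{yx}=\overline{\omega_{xy}}$. The integral in the statement is $\sum_{x,y}a_{xy}\sk{U(y)}{j(U(x))}$. Since $j(\omega\xi)=\omega j(\xi)$ for $|\omega|=1$, it equals
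\[
\sum_xv_x|U(x)|^p+\frac12\sum_{x\neq y}|a_{xy}|\,\big\langle U(x)-\omega_{xy}U(y),\ j(U(x))-j(\omega_{xy}U(y))\big\rangle .
\]
By \eqref{eq:two}, every term belongs to $\overline\bS_\phi$.
\end{proof}

On $L^q$ we need only the scalar inequality
\begin{equation}\label{eq:accq}
\Re\int_\Omega|v|^{q-2}\,\bar v\,\cA v\wrt\nu\geq0,
\end{equation}
where $|v|^{q-2}\bar v=0$ at the zeros of $v$. It holds because, by H\"older's inequality, $\Re\int|v|^{q-2}\bar v\,T_tv\wrt\nu\leq\|v\|_q^q$, with equality at $t=0$.

\section{Proof of Theorem~\ref{t:res}}\label{s:res}

Write $\delta$ for the function $\delta(\lambda(\tau))$ on $\Sigma$. The operators $\delta(\lambda-\cA)^{-1}$ are contractions on $L^2(\Omega)$ and $\Omega$ is finite, so $U$ takes values in $L^2(\Sigma,\mu)$.

Assume first that $\Im\lambda$ has constant sign on $\Sigma$, and let $\sigma$ be as in \eqref{eq:sigma}. From $\cA U=\lambda U-\delta F$ we obtain, pointwise on $\Omega\times\Sigma$,
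\begin{equation}\label{eq:point}
2\Re(\sigma\,\overline U\,\cA U)=-2\delta|U|^2-2\delta\Re(\sigma\,\overline UF)\leq\delta\,\big(|F|^2-|U|^2\big).
\end{equation}
For $s\geq0$ define two functions on $\Omega$,
\[
X(s)=\int_\Sigma e^{-s\delta}|U|^2\wrt\mu,\qquad Y(s)=\int_\Sigma e^{-s\delta}|F|^2\wrt\mu .
\]
They are continuous in $s\geq0$, smooth for $s>0$, and decrease to $0$ as $s\to\infty$. The point of the weight $e^{-s\delta}$ is that differentiation in $s$ produces the factor $\delta$ in \eqref{eq:point}.

Fix $s>0$ and apply Proposition~\ref{p:acc} with $H=L^2(\Sigma,e^{-s\delta}\mu)$, in which the squared norm of $U$ is $X(s)$. By \eqref{eq:sigma} and \eqref{eq:point},
\[
0\leq\int_\Omega X(s)^{p/2-1}\,2\Re\big(\sigma\sk{\cA U}U_H\big)\wrt\nu\leq\int_\Omega X(s)^{p/2-1}\big(X'(s)-Y'(s)\big)\wrt\nu .
\]
Since $X(s)\leq X(0)$ and $Y'(s)\leq0$, it follows that
\[
-\int_\Omega X(s)^{p/2-1}X'(s)\wrt\nu\leq-\int_\Omega X(0)^{p/2-1}Y'(s)\wrt\nu .
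\]
Integrate over $s>0$ and use H\"older's inequality:
\[
\frac2p\,\|U\|_p^p=\frac2p\int_\Omega X(0)^{p/2}\wrt\nu\leq\int_\Omega X(0)^{p/2-1}Y(0)\wrt\nu\leq\|U\|_p^{p-2}\|F\|_p^2 .
\]
Thus $\|U\|_p^2\leq\frac p2\|F\|_p^2$. In general, split $\Sigma$ according to the sign of $\Im\lambda$ and use the triangle inequality in $L^{p/2}(\Omega)$. \qed

\begin{remark}
Symmetry entered this argument only through Proposition~\ref{p:acc}. Let $-B$ generate an arbitrary strongly continuous contraction semigroup on an $L^p$ space, $2<p<\infty$. By the Marcinkiewicz--Zygmund theorem the semigroup is also contractive on $L^p(H)$ for finite-dimensional $H$, so $\Re\int|U|^{p-2}\sk{BU}U_H\geq0$ on the domain of the generator. The same computation, with $\Sigma$ finite, then gives
\[
\Big\|\Big(\sum_k\big|(\Re\lambda_k)(\lambda_k+B)^{-1}f_k\big|^2\Big)^{1/2}\Big\|_p\leq\sqrt{p/2}\ \Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p
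\]
whenever $\Re\lambda_k>0$.
\end{remark}

\section{Proof of Theorem~\ref{t:LP}}\label{s:LP}

Let $u(t)=P_tf$ and $v(t)=P_tg$, so that $u''=\cA u$ and $v''=\cA v$. At each point of $\Omega$ these are finite linear combinations of decaying exponentials in $t$. In particular they are real-analytic on $\R$. In both parts of the proof we use the identity
\begin{equation}\label{eq:green}
N(0)=\int_0^\infty tN''(t)\wrt t .
\end{equation}
It is valid if $N\in C^1[0,\infty)$, both $N$ and $N'$ decay exponentially, and $N$ is $C^2$ with $N''\geq0$ outside a locally finite set. To see this, integrate $(tN'-N)'=tN''$ between consecutive exceptional points.

\subsection*{The estimate on $L^p$}
Put
\[
y=|u'|^2,\qquad V(t)=\int_t^\infty s\,y(s)\wrt s,\qquad W=2|u|^2+V .
\]
Then $V(0)=(Gf)^2$ and $V'=-ty$. For fixed $t$ we have $W(t)=|U|^2$, where
\[
U=\big(\sqrt2\,u(t),\ u'|_{(t,\infty)}\big):\ \Omega\to H=\C\oplus L^2\big((t,\infty),s\wrt s\big).
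\]
Since $2\Re(\overline{u'}\,\cA u')=y''-2|u''|^2\leq y''$, an integration by parts gives
\[
2\Re\sk{\cA U}U_H\leq4\Re(\bar uu'')+\int_t^\infty s\,y''(s)\wrt s=4\Re(\bar uu'')+y-ty' .
\]
On the other hand, $W''=4\Re(\bar uu'')+3y-ty'$. Hence
\begin{equation}\label{eq:W}
W''\geq2\Re\sk{\cA U}U_H+2y .
\end{equation}

By analyticity, at each point of $\Omega$ the function $W$ either vanishes identically or is positive for all $t$. In both cases $(W^{p/2})''\geq\frac p2W^{p/2-1}W''$. Let $N=\int_\Omega W^{p/2}\wrt\nu$. From \eqref{eq:W}, Proposition~\ref{p:acc} and $W\geq V$ we get
\[
N''\geq p\int_\Omega W^{p/2-1}y\wrt\nu\geq p\int_\Omega V^{p/2-1}y\wrt\nu .
\]
Now \eqref{eq:green} and $ty=-V'$ yield
\[
\int_\Omega\big(2|f|^2+(Gf)^2\big)^{p/2}\wrt\nu\geq-p\int_\Omega\int_0^\infty V^{p/2-1}V'\wrt t\wrt\nu=2\,\|Gf\|_p^p .
\]
By the triangle inequality in $L^{p/2}$, we have $2^{2/p}\|Gf\|_p^2\leq2\|f\|_p^2+\|Gf\|_p^2$. Since $2^{2/p}-1\geq(2\log2)/p\geq1/p$, this proves $\|Gf\|_p^2\leq2p\|f\|_p^2$.

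\subsection*{The estimate on $L^q$}
Points of $\Omega$ at which $v$ vanishes for all $t$ contribute nothing, and we omit them from the integrals. At the remaining points $v$ has no zeros for $t$ outside a locally finite set. For such $t$, since $q<2$,
\[
(|v|^q)''\geq q|v|^{q-2}\big(\Re(\bar v\,\cA v)+(q-1)|v'|^2\big).
\]
The function $N=\|v\|_q^q$ is $C^1$ because $q>1$. By \eqref{eq:accq} and \eqref{eq:green},
\[
\int_\Omega S\wrt\nu\leq\frac{\|g\|_q^q}{q(q-1)}\leq p\,\|g\|_q^q,\qquad\text{where}\quad S=\int_0^\infty t\,|v|^{q-2}|v'|^2\wrt t .
\]
Finally, $(Gg)^2\leq(g^*)^{2-q}S$ pointwise. H\"older's inequality and \eqref{eq:max} give
\[
\|Gg\|_q\leq\|g^*\|_q^{1-q/2}\Big(\int_\Omega S\wrt\nu\Big)^{1/2}\lesssim p^{1-q/2}\,p^{1/2}\,\|g\|_q\leq p\,\|g\|_q .
\]
This completes the proof of Theorem~\ref{t:LP}, and with it that of Theorem~\ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{Bakry} D.~Bakry, \emph{Sur l'interpolation complexe des semigroupes de diffusion}, S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. 1372, Springer, 1989, 1--20.

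\bibitem{CD} A.~Carbonaro and O.~Dragi\v cevi\'c, \emph{Functional calculus for generators of symmetric contraction semigroups}, Duke Math. J. 166 (2017), 937--974; arXiv:1308.1338.

\bibitem{Cowling} M.~Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117 (1983), 267--283.

\bibitem{DS} N.~Dunford and J.~T.~Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{EGH} M.~Egert, J.~Giesselmann and M.~Hoffmann, \emph{Quantitative maximal $L^p$-regularity for generators of real contraction semigroups}, arXiv:2610.23357.

\bibitem{GMMST} J.~Garc\'ia-Cuerva, G.~Mauceri, S.~Meda, P.~Sj\"ogren and J.~L.~Torrea, \emph{Functional calculus for the Ornstein--Uhlenbeck operator}, J. Funct. Anal. 183 (2001), 413--450.

\bibitem{Garsia} A.~M.~Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{Haase} M.~Haase, \emph{Form inequalities for symmetric contraction semigroups}, arXiv:1503.02895.

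\bibitem{HKV} M.~Haase, P.~C.~Kunstmann and H.~Vogt, \emph{On the numerical range of generators of symmetric $L_\infty$-contractive semigroups}, arXiv:1603.08862.

\bibitem{HP} M.~Haase and F.~Pannasch, \emph{Holomorphic H\"ormander-type functional calculus on sectors and strips}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem{Harris} S.~Harris, \emph{Optimal angle of the holomorphic functional calculus for the classical Ornstein--Uhlenbeck operator on $L^p$}, arXiv:1812.08300.

\bibitem{He} D.~He, \emph{Holomorphic calculus on $L^p(\ell^q)$ with optimal angle}, arXiv:2611.07430.

\bibitem{HMM} W.~Hebisch, G.~Mauceri and S.~Meda, \emph{Holomorphy of spectral multipliers of the Ornstein--Uhlenbeck operator}, J. Funct. Anal. 210 (2004), 101--124.

\bibitem{KW} N.~J.~Kalton and L.~Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

\bibitem{Kriegler} C.~Kriegler, \emph{Analyticity angle for non-commutative diffusion semigroups}, J. Lond. Math. Soc. 83 (2011), 168--186.

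\bibitem{KrW} C.~Kriegler and L.~Weis, \emph{Spectral multiplier theorems via $H^\infty$ calculus and $R$-bounds}, arXiv:1612.04142.

\bibitem{KS} P.~C.~Kunstmann and \v Z.~\v Strkalj, \emph{$H^\infty$-calculus for submarkovian generators}, Proc. Amer. Math. Soc. 131 (2003), 2081--2088.

\bibitem{LLL} X.~Lai, B.~Li and J.~Li, \emph{Optimal orders for Hilbert-valued Littlewood--Paley functions of symmetric semigroups}, arXiv:2611.10710.

\bibitem{LP} V.~A.~Liskevich and M.~A.~Perelmuter, \emph{Analyticity of submarkovian semigroups}, Proc. Amer. Math. Soc. 123 (1995), 1097--1104.

\bibitem{Meda} S.~Meda, \emph{A general multiplier theorem}, Proc. Amer. Math. Soc. 110 (1990), 639--647.

\bibitem{Stein} E.~M.~Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{Xu} Q.~Xu, \emph{Holomorphic functional calculus and vector-valued Littlewood--Paley--Stein theory for semigroups}, J. Eur. Math. Soc. (2025).

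\end{thebibliography}

\end{document}
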